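\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Derandomization from Algebraic Hardness\\ without Newton Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Kumar, Saptharishi and Solomon proved the following over fields of
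characteristic zero.
\begin{quote}
If some explicit family of constant-variate polynomials of degree $d$ needs
circuits of size $d^{\Omega(1)}$, then $\mathsf{VP}$ has explicit hitting sets
of polynomial size.
\end{quote}
We give a simpler, self-contained proof, for the same generator and with no loss
in the parameters. The outputs of the generator are successive directional
derivatives of the hard polynomial. Differentiating a relation among them gives
a \emph{linear} equation for the next derivative. The Leibniz rule then produces
all further derivatives, and Taylor's formula adds them up to the hard
polynomial. This replaces the lifting argument of the original proof and all the
machinery that supports it.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether an algebraic circuit computes the
zero polynomial. Evaluating at a random point solves the problem, and one would
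like to replace the random point by a short explicit list. Write $\cC(n,D,s)$
for the class of polynomials in $n$ variables that have degree at most $D$ and
circuits of size at most $s$. A \emph{hitting set} for the class is a set of
points that contains a non-root of each nonzero member. Hitting sets are usually
obtained from generators.

\begin{definition}[Hitting-set generators]
A polynomial map $G\colon\F^\ell\to\F^n$ is a \emph{hitting-set generator} (HSG)
for a class of $n$-variate polynomials if $C\circ G\neq0$ for all nonzero $C$ in
the class.
\end{definition}

When $\ell$ is constant and all degrees are polynomially bounded, the image of a
small grid under $G$ is a hitting set of polynomial size. This paper concerns
the construction of such a map from a circuit lower bound.

\subsection{Prior constructions and their analysis}

\paragraph{Generators from designs:}
Kabanets and Impagliazzo~\cite{KI04} carried the Nisan--Wigderson
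generator~\cite{NW94} over to algebraic circuits. From an exponentially hard
multilinear polynomial they obtain hitting sets of quasipolynomial size.

\paragraph{The generator of GKSS:}
Guo, Kumar, Saptharishi and Solomon~\cite{GKSS22}, henceforth GKSS, reached
polynomial size by starting from a hard polynomial $P$ in a constant number of
variables. They show that a small circuit vanishing on their generator gives a
small circuit for $P$. Their proof is a form of Newton iteration that recovers
$P$ one homogeneous component at a time. The induction carries all low-order
partial derivatives of every component found so far. Each round performs a
lifting step at every point of an interpolating set chosen to avoid a
hypersurface, separates the partial derivatives by interpolation, applies
Euler's identity repeatedly, and homogenises the new gates.

This reconstruction has since been adapted to decoding multivariate multiplicity
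codes~\cite{BHKS20} and used for hardness against uniform models~\cite{AKT25}.
We do not know of an earlier proof of the theorem that avoids it.

\subsection{Our results}

We give a new proof of the main theorem of GKSS.

\begin{theorem}[Main theorem, \cite{GKSS22}]\label{thm:intro}
Let $\F$ have characteristic zero, and fix $k\in\N$ and $\delta>0$. Let
$\{P_d\}$ be an explicit family in which $P_d$ has $k$ variables and degree $d$,
and needs circuits of size at least $d^\delta$. Then $\cC(s,s,s)$ has explicit
hitting sets of size $\operatorname{poly}_{k,\delta}(s)$.
\end{theorem}

We also prove their general form, in which $k$ may grow slowly with $d$
(Theorem~\ref{thm:general}), and their quantitative statement about the
generator (Theorem~\ref{thm:hsg}), the latter with a better bound. Their
applications to bootstrapping and to the $\tau$-conjecture are short deductions
from these statements, and we do not repeat them.

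\subsection{An overview of the proof}

\begin{definition}[The generator, \cite{GKSS22}]
For $P\in\F[z_1,\dots,z_k]$, let $\Delta_i(P)(\vz,\vy)$ be the coefficient of
$t^i$ in $P(\vz+t\vy)$. For a given $n$, set
$\Gen_P=(\Delta_0(P),\dots,\Delta_n(P))$, a map from $\F^{2k}$ to $\F^{n+1}$.
\end{definition}

\begin{theorem}[$\Gen_P$ is an HSG]\label{thm:hsg}
Let $\F$ have characteristic zero, let $k,d,n,D,s$ be positive integers, and let
$P$ be $k$-variate of degree $d$. If $C\circ\Gen_P=0$ for some nonzero
$C\in\cC(n+1,D,s)$, then
\begin{equation}\label{eq:bound}
  \size(P)\;\le\;700\,sDd^3+50\binom{n+k}{k}d^2 .
\end{equation}
Moreover, if $P$ has no circuit of size $sDd^3n^{10k}$, then $\Gen_P$ is an HSG
for $\cC(n+1,D,s)$.
\end{theorem}

The last sentence is the statement in~\cite{GKSS22}. In \eqref{eq:bound} the
$n^{O(k)}$ term no longer multiplies $sD$.

Up to scalars, the outputs of $\Gen_P$ are $g_0,\dots,g_n$, where $g_i$ is the
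$i$-th derivative of $P$ in the direction $\vy$. Suppose that a small circuit
gives a relation $E(g_0,\dots,g_m)=0$. Solving it for $g_m$ is a root-finding
problem. We differentiate it instead. The derivative of $g_i$ is $g_{i+1}$, so
we get
\[
  A(g_0,\dots,g_m)\cdot g_{m+1}+B(g_0,\dots,g_m)=0 ,
\]
where $A$ and $B$ have small circuits. Differentiating $j$ more times gives a
linear equation for $g_{m+j+1}$ with the same leading coefficient, and the
Leibniz rule computes its other terms cheaply. So $g_0,\dots,g_m$ and a single
reciprocal yield every $g_i$, and hence $P(\vz+\vy)=\sum_i g_i/i!$.

Now fix $\vz$ to a point. The starting values $g_0,\dots,g_m$ become polynomials
of degree at most $n$ in $k$ variables, which we compute by brute force. The
result is a small circuit for a translate of $P$ that takes one reciprocal, and
Strassen's method removes it.

\paragraph{Comparison with the original proof:}
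The recurrence above is an exact identity, so there is no approximation to lift
and no error term to remove between rounds. We work with one directional
derivative throughout and never recover individual partial derivatives. Thus the
lifting lemma, the strengthened induction hypothesis, the multivariate
interpolating sets, Euler's identity and the repeated homogenisation all
disappear. Their place is taken by Lemma~\ref{lem:leibniz} and one use of
division elimination at the end.

\paragraph{Sources of the ideas:}
We keep two elementary steps from GKSS: the reduction to a simple root in
Lemma~\ref{lem:predictor}, and the Kronecker substitution in
Section~\ref{sec:derand}. That the derivative of an algebraic differential
equation is linear in its highest-order term is classical~\cite{Rit50}. The
closest use of this fact that we know is by Harsha, Kumar and
Saptharishi~\cite[Appendix~C]{HKS26}. They write the higher derivatives of a
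univariate solution as rational functions of the lower ones, in order to bound
degrees in Kopparty's decoding algorithm~\cite{Kop15}. Working with rational
functions of the direction $\vy$ appears in~\cite{BHKS20}. Pushing derivatives
through a circuit by the Leibniz rule is the Taylor method of automatic
differentiation~\cite{GW08}, and division elimination is due to
Strassen~\cite{Str73}. Our contribution is the observation that these standard
tools suffice to analyse $\Gen_P$.

\section{Notation and preliminaries}

The field $\F$ has characteristic zero, boldface letters denote tuples, and
logarithms are to base two. We use the basic fact that a nonzero polynomial of
degree at most $r$ in $\ell$ variables has a non-root in $\{0,\dots,r\}^\ell$.

\subsection{Algebraic circuits}

Circuits have leaves labelled by variables or constants, and $+$ and $\times$
gates of fan-in two. Any wire, including an output wire, may scale its value by
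a constant. The size of a circuit is its number of nodes, and $\size(f)$ is the
least size of a circuit for $f$.

It is convenient to count one application of the Leibniz rule as one operation.

\begin{definition}[Steps]
Fix $d\ge1$. A \emph{step} computes a sum of at most $d+1$ terms $c\,v\,w$,
where $c\in\F$ and each of $v,w$ is $1$, an input, or the result of an earlier
step.
\end{definition}

In particular, any node of a circuit can be evaluated in one step.

\subsection{Division elimination}

The next lemma is Strassen's division elimination~\cite{Str73}, with truncated
products computed by evaluation and interpolation. The usual form of his
theorem, applied gate by gate, would give $d^4$ in place of $d^3$ in
\eqref{eq:bound}, which is already enough for Theorem~\ref{thm:intro}.

\begin{lemma}\label{lem:strassen}
Let $Q,\Psi\in\F[y_1,\dots,y_k]$ with $\deg Q\le d$ and $\Psi\ne0$. Suppose that
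a sequence of $S$ steps first computes $\Psi$ from $\vy$ and then, with $1/\Psi$
as a further input, computes $Q$. Then $\size(Q)\le15d^2(S+d+k+1)$.
\end{lemma}

\begin{proof}
Choose $\vb$ with $\Psi(\vb)\neq0$, and rescale so that $\Psi(\vb)=1$. View all
values as power series in $\vu=\vy-\vb$, and let $[h]$ be the part of $h$ of
degree at most $d$ in $\vu$. Replace the input $1/\Psi$ by
$\sum_{i=0}^d(1-\Psi)^i$, which takes $d+1$ steps by Horner's rule. The two
agree up to degree $d$, so the new output $\widetilde Q$ satisfies
$[\widetilde Q]=Q$.

For each value $h$ of this division-free computation, we build gates for
$[h](\lambda\vu)$ for $\lambda=0,\dots,2d$. For the inputs $1,y_1,\dots,y_k$
this takes at most $k(2d+3)\le 15d^2k$ nodes. For a step $h=\sum_ic_iv_iw_i$,
put $f=\sum_ic_i[v_i][w_i]$, so that $[f]=[h]$ and $\deg f\le2d$. Each
$f(\lambda\vu)$ costs at most $2d+1$ gates. By interpolation in $\lambda$, each
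homogeneous part of $f$ is a linear combination of these $2d+1$ polynomials.
Hence so is each $[h](\lambda\vu)$, at a cost of $2d$ gates. A step therefore
costs at most $(2d+1)(4d+1)\le15d^2$ gates, and $Q$ is the gate for
$\widetilde Q$ with $\lambda=1$.
\end{proof}

\subsection{The generator}

Consider the derivation $\theta$ of $\F[\vz,\vy]$ and the polynomials $g_i$
given by
\[
  \theta=\sum_{r=1}^k y_r\frac{\partial}{\partial z_r},
  \qquad g_i=\theta^iP \quad(i\ge0).
\]
Then $\theta g_i=g_{i+1}$, and $g_i$ is homogeneous of degree $i$ in $\vy$.
Taylor's formula for $t\mapsto P(\vz+t\vy)$ gives
\begin{equation}\label{eq:taylor}
  \Delta_i(P)=\frac{g_i}{i!}
  \qquad\text{and}\qquad
  P(\vz+\vy)=\sum_{i=0}^d\frac{g_i}{i!}.
\end{equation}

\section{The Main Theorem}

We first prove Theorem~\ref{thm:hsg}. Suppose that a nonzero member of
$\cC(n+1,D,s)$ vanishes on $\Gen_P$. Scaling variables is free, so by
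\eqref{eq:taylor} some nonzero member also vanishes at $(g_0,\dots,g_n)$.

\paragraph{Preprocessing the circuit:}
We turn this relation into a predictor for the next derivative.

\begin{lemma}\label{lem:predictor}
There are $m\le n$ and $A,B\in\F[x_0,\dots,x_m]$, computed together by a circuit
of size at most $42sD$, such that $\alpha=A(g_0,\dots,g_m)$ and
$\beta=B(g_0,\dots,g_m)$ satisfy
\begin{equation}\label{eq:predictor}
  \alpha\ne0\qquad\text{and}\qquad \alpha\, g_{m+1}+\beta=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take the least $m\ge0$ for which some nonzero $C\in\cC(m+1,D,s)$ vanishes at
$\vg=(g_0,\dots,g_m)$. Pick $c\in\F$ with $C(x_0,\dots,x_{m-1},c)\ne0$. Then
$C(g_0,\dots,g_{m-1},c)\ne0$, by minimality if $m>0$ and trivially if $m=0$. So
$C(g_0,\dots,g_{m-1},x_m)$ is a nonzero polynomial in $x_m$, and $g_m$ is a root
of some multiplicity $e\ge1$. In characteristic zero,
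$E=\partial_{x_m}^{e-1}C$ therefore satisfies $E(\vg)=0$ and
$(\partial_{x_m}E)(\vg)\neq0$. Applying $\theta$ to $E(\vg)=0$ gives
\eqref{eq:predictor} with
\[
  A=\partial_{x_m}E,\qquad B=\sum_{i<m}x_{i+1}\,\partial_{x_i}E .
\]

By interpolation, $E$ is a linear combination of
$C(x_0,\dots,x_{m-1},x_m+\lambda)$ for $\lambda=0,\dots,D$. Hence
$\size(E)\le(D+1)(s+2)\le6sD$. Each of $A$ and $B$ is the image of $E$ under a
derivation that sends variables to variables or constants. By the sum and
product rules, each needs at most three new nodes per node of the circuit for
$E$. The total is at most $7\cdot6sD$.
\end{proof}

\paragraph{The reconstruction:}
The predictor recovers $P$ from its first few derivatives.

\begin{lemma}\label{lem:leibniz}
There is a sequence of at most $d(42sD+2)+1$ steps that first computes $\alpha$
from $g_0,\dots,g_m$ and then, with $1/\alpha$ as a further input, computes
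$P(\vz+\vy)$.
\end{lemma}

We prove this in Section~\ref{sec:leibniz}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:hsg}]
Choose $\va\in\F^k$ with $\Psi(\vy):=\alpha(\va,\vy)\ne0$. Steps involve only
ring operations, so we may substitute $\vz=\va$ throughout
Lemma~\ref{lem:leibniz}. The resulting steps compute $P(\va+\vy)$ from $1/\Psi$
and $g_0(\va,\vy),\dots,g_m(\va,\vy)$.

Let $N=\binom{n+k}{k}$ be the number of monomials in $\vy$ of degree at most
$n$. Each such monomial occurs in at most one $g_i(\va,\vy)$, so $2N$ steps
compute the monomials and then $g_0(\va,\vy),\dots,g_m(\va,\vy)$. Apply
Lemma~\ref{lem:strassen} with $S=2N+d(42sD+2)+1$. Since $k+1\le N$, it gives a
circuit for $P(\va+\vy)$ of size at most $15d^2(46sDd+3N)$. Undoing the
translation takes at most $k+1$ more nodes. This proves \eqref{eq:bound}.

For the last sentence of the theorem, first let $n\ge2$ and put $X=n^{2k}\ge4$.
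Then $N\le(n+1)^k\le X$, so the bound in \eqref{eq:bound} is at most
$sDd^3(700+50X)\le sDd^3X^5$, as required. If $n=1$, no nonzero polynomial
vanishes on $\Gen_P$ at all, because $g_0$ is nonconstant and free of $\vy$,
while $g_1$ has degree exactly one in $\vy$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:leibniz}}\label{sec:leibniz}

Feed $g_0,\dots,g_m$ into the circuit for $A$ and $B$, and identify each node
$v$ with the resulting polynomial in $\F[\vz,\vy]$. We work in rounds
$j=0,\dots,d-1$. At the start of round $j$ we have $g_0,\dots,g_{m+j}$, and we
have $\theta^iv$ for every node $v$ and every $i<j$.

In round $j$ we compute $\theta^jv$ for each node $v$, from the leaves upwards,
using one step per node. For a leaf $x_i$ this is $g_{i+j}$, which we already
have since $i\le m$. Constant leaves and sum gates are immediate, and for a
product gate
\[
  \theta^j(vw)=\sum_{i=0}^j\binom ji\,\theta^iv\cdot\theta^{j-i}w .
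\]
We now have $\theta^i\alpha$ and $\theta^i\beta$ for all $i\le j$. Applying
$\theta^j$ to \eqref{eq:predictor} and isolating the highest derivative gives
\[
  g_{m+j+1}=-\frac1\alpha\left(\theta^j\beta+
     \sum_{i=1}^j\binom ji\,\theta^i\alpha\cdot g_{m+j+1-i}\right).
\]
Everything on the right is available, so two more steps compute $g_{m+j+1}$ and
finish the round.

Round $0$ computes $\alpha$ before $1/\alpha$ is first used. After $d$ rounds we
have $g_0,\dots,g_d$, and one last step gives $P(\vz+\vy)$ by
\eqref{eq:taylor}. \qed

\subsection{Derandomization from hard polynomial families}\label{sec:derand}

It remains to choose parameters, which we do along the lines of GKSS. Call a
family $\{P_d\}$ in $k(d)$ variables \emph{explicit} if $P_d$ can be written out
as a sum of monomials in time $(d+1)^{O(k(d))}$. Call a hitting set explicit if
it can be listed in time polynomial in the stated bound on its size. Over
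$\mathbb{Q}$, time may be measured in bit operations. Theorem~\ref{thm:intro} is
the case of constant $k$ in the following statement.

\begin{theorem}[\cite{GKSS22}]\label{thm:general}
Fix $\delta>0$ and a non-decreasing $k\colon\N\to\N$ with
$k(d)=o(\sqrt{\log d})$, and put $\tilde k(s)=k(\lfloor s^{\log s}\rfloor)$. Let
$\{P_d\}$ be an explicit family in which $P_d$ has $k(d)$ variables, has degree
$d$, and satisfies $\size(P_d)\ge d^\delta$. Then $\cC(s,s,s)$ has explicit
hitting sets of size $s^{O(\tilde k(s)^2)}$.
\end{theorem}

\begin{proof}
We may assume that $s$ is large. Let $t=\lceil5/\delta\rceil+1$ and
$K=\tilde k(s)$, so that $K=o(\log s)$. The integer $d_0=s^{t^2K}$ is at most
$s^{\log s}$, so $k(d_0)\le K$ and $d_0\ge s^{t^2k(d_0)}$. Let $d$ be the least
integer with $d\ge s^{t^2k(d)}$. Then $d\le d_0$ and $k:=k(d)\le K$.\footnote{As
in~\cite{GKSS22}, it is enough for the degrees occurring in the family to be
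polynomially spaced. In that case take $d_0$ to be such a degree between
$s^{t^2K}$ and $s^{O(t^2K)}$, and let $d$ range over the degrees that occur.}
Put $\ell=kt$ and $q=\lfloor d^{1/t}\rfloor+1$. Then
\[
  (q-1)^t\le d<q^t,\qquad s^2\le s^\ell<q,\qquad \ell<\log q .
\]

Write each exponent in $P_d$ in base $q$ as $e=\sum_{j<t}e_jq^j$, and replace
$z_i^e$ by $\prod_{j<t}z_{i,j}^{e_j}$. This gives a nonconstant polynomial $Q$
in $\ell$ variables, of degree at most $\ell q$. The substitution
$z_{i,j}=z_i^{q^j}$ turns $Q$ back into $P_d$, and costs $O(\ell\log q)$ gates
by repeated squaring.

Take $n=s-1$, so that $\binom{n+\ell}{\ell}\le s^\ell<q$. If $\Gen_Q$ were not
an HSG for $\cC(s,s,s)$, then \eqref{eq:bound} would give
\[
  (q-1)^5\le d^\delta\le\size(P_d)
  =O\bigl(s^2(\ell q)^3+q(\ell q)^2+\ell\log q\bigr)=O(q^4\log^3q),
\]
which is false for large $s$.

So for every nonzero $C\in\cC(s,s,s)$, the polynomial $C\circ\Gen_Q$ is nonzero.
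It has $2\ell$ variables and degree at most $s\ell q\le q^3$. Hence
$\Gen_Q(\{0,\dots,q^3\}^{2\ell})$ is a hitting set, of size
$q^{O(\ell)}=d^{O(k)}=s^{O(t^2K^2)}$.

To list it, find $d$ by trying $1,2,\dots$ in turn, write down $Q$, and expand
$Q$ along the line given by each grid point. Every coordinate is a linear
combination of the coefficients of $P_d$ with integer multipliers of
$\operatorname{poly}(q)$ bits. The total time is $s^{O(t^2K^2)}$.
\end{proof}

\section{Open Problems}

Two questions raised by GKSS are not settled by our proof.
\begin{itemize}
\item Can the dependence on $D$ in \eqref{eq:bound} be removed, perhaps under a
  border-complexity assumption? In our proof it arises only from passing to a
  simple root in Lemma~\ref{lem:predictor}.
\item Is there an analogue in small positive characteristic? There the
  derivative of a relation may carry no information, and \eqref{eq:taylor} is
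  unavailable.
\end{itemize}

\begin{thebibliography}{GKSS22}

\bibitem[AKT25]{AKT25}
R.~Andrews, D.~Kush and R.~Tell.
Polynomial-time PIT from (almost) necessary assumptions.
arXiv:2504.06044, 2025.

\bibitem[BHKS20]{BHKS20}
S.~Bhandari, P.~Harsha, M.~Kumar and M.~Sudan.
Decoding multivariate multiplicity codes on product sets.
arXiv:2012.01530, 2020.

\bibitem[GKSS22]{GKSS22}
Z.~Guo, M.~Kumar, R.~Saptharishi and N.~Solomon.
Derandomization from algebraic hardness.
\emph{SIAM J. Comput.} 51(2):315--335, 2022. arXiv:1905.00091.

\bibitem[GW08]{GW08}
A.~Griewank and A.~Walther.
\emph{Evaluating Derivatives}, second edition. SIAM, 2008.

\bibitem[HKS26]{HKS26}
P.~Harsha, M.~Kumar and R.~Saptharishi.
Reed--Solomon codes at capacity: algorithmic list-decoding and proximity gaps.
arXiv:2610.08610, 2026.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
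\emph{Comput. Complexity} 13:1--46, 2004.

\bibitem[Kop15]{Kop15}
S.~Kopparty.
List-decoding multiplicity codes.
\emph{Theory of Computing} 11:149--182, 2015.

\bibitem[NW94]{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{J. Comput. System Sci.} 49(2):149--167, 1994.

\bibitem[Rit50]{Rit50}
J.~F.~Ritt.
\emph{Differential Algebra}. American Mathematical Society, 1950.

\bibitem[Str73]{Str73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{J. Reine Angew. Math.} 264:184--202, 1973.

\end{thebibliography}

\end{document}
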